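\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\swapnumbers
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\A}{\mathbb{A}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cO}{\mathcal{O}}

\begin{document}

\title[The V\'en\'ereau fibration is trivial on a double cover]
{The V\'en\'ereau fibration is trivial on a double cover of its base}
\author{Claude}
\date{Autonomous unpublished manuscript}

{\renewcommand{\thefootnote}{}\footnotetext{2020
\textit{Mathematics Subject Classification.} Primary: 14R25. Secondary: 14R10, 13B25.}}

\begin{abstract}
The V\'en\'ereau polynomial $y+x(xz+y(yu+z^2))$ defines a fibration of $\A^4$ over $\A^2$ by affine planes. It is the standard test case for the Dolgachev--Weisfeiler problem in relative dimension two. We prove that in characteristic zero this fibration becomes a product after the base change $x\mapsto x^n$, for every $n\geq 2$. In particular it is locally trivial in the flat topology. We obtain similar results for the example of Bhatwadekar and Dutta and for a large class of V\'en\'ereau-type polynomials. Local triviality in the Zariski topology, which is the case $n=1$, is not decided here.
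\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Affine fibrations and local triviality}

In this introduction the ground field $k$ has characteristic zero.

\begin{definition}
An $\A^d$-fibration is a flat affine morphism of finite type whose fiber over every point is the affine $d$-space over the residue field of that point.
\end{definition}

Dolgachev and Weisfeiler \cite{VD} conjectured that an $\A^d$-fibration over a normal base is locally trivial in the Zariski topology. Over a regular affine base such a fibration is stably a vector bundle, by a theorem of Asanuma \cite{As}. For $d=2$ the conjecture holds over smooth curves, by a theorem of Sathaye \cite{Sa}. For $d=3$ counterexamples were found in 2026 \cite{O, ADWW}. Our subject is the case $d=2$ over a surface.

When the base is an affine space, Zariski local triviality is equivalent to triviality, by \cite{BCW} and the Quillen--Suslin theorem. The problem then becomes one of recognizing variables.

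\begin{definition}
Let $B$ be a polynomial ring in $d$ indeterminates over a ring $R$. An element $f\in B$ is an $R$-variable if $B=R[f,f_2,\dots,f_d]$ for some $f_2,\dots,f_d\in B$.
\end{definition}

\subsection*{The V\'en\'ereau polynomial}

Consider the polynomials
\[
b_m=y+x^m\bigl(xz+y(yu+z^2)\bigr),\qquad m\geq 1.
\]
Each map $(x,b_m)\colon\A^4\to\A^2$ is an $\A^2$-fibration, and it is trivial exactly when $b_m$ is a $k[x]$-variable. The first one, with $z^2+z$ in place of $z^2$, goes back to Bhatwadekar and Dutta \cite{BD}. V\'en\'ereau \cite{Ve} proved that $b_m$ is a $k[x]$-variable for $m\geq3$, and Lewis \cite{L1} did the same for $m=2$. We call $b_1$ the V\'en\'ereau polynomial and $(x,b_1)$ the V\'en\'ereau fibration.

Several weak forms of triviality are known for this fibration. It becomes trivial when one indeterminate is added (see \cite{L1, BP}). Kaliman and Zaidenberg \cite{KZ} showed that it is locally trivial away from the origin and computed its transition function. Blanc and Poloni \cite{BP} showed that it becomes locally trivial when the origin is blown up, a base change that is not flat. Triviality itself was announced in the preprint \cite{Du}, but the later papers \cite{BP, L2} treat it as open, and we do not use that preprint.

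We settle the question of local triviality in the flat topology. More precisely, we prove that for every $n\geq 2$ the polynomial
\[
b_1(x^n,y,z,u)=y+x^n\bigl(x^nz+y(yu+z^2)\bigr)
\]
is a $k[x]$-variable (Corollary \ref{flat}). This differs from the statement about $b_n$, because both occurrences of $x$ are replaced: the fibration considered is the pullback of the V\'en\'ereau fibration itself.

The main result, Theorem \ref{main}, applies to the V\'en\'ereau-type polynomials $y+xQ(x,v,w)$ of \cite{L1} whenever $Q$ lies in the ideal $(x,v)$. Here $v$ and $w$ are given by \eqref{pvw} below, with $a=x$. We attach to $Q$ an explicit polynomial $\lambda_Q$ in one indeterminate, and show that the base change $x\mapsto x^n$ suffices as soon as $\deg\lambda_Q<2n$. For $b_1$ this degree is $2$. The theorem therefore does not decide whether $b_1$ itself is a variable.

\subsection*{Sketch of the proof of Theorem \ref{main}}

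Near the generic point of the line $x=0$ in the base, the fibration is a modification of a trivial one along a thickened curve. We record this curve by a polynomial $e$, which is a form of the transition function of \cite{KZ, BP}. It is enough to move the curve to a standard one by an automorphism with poles along $x=0$ only (Proposition \ref{reduction}).

Many terms of $e$ can be removed by Hamiltonian flows, which we approximate by automorphisms as in the theory of Anders\'en and Lempert \cite{An, AL}. What remains is $\lambda_Q$ (Proposition \ref{normalform}).

To remove $\lambda_Q$ we allow poles along a second line, $x=y$. For $n\geq2$ there are two fibrations by affine lines that are tangent over this line. We compose a shear along the first with a shear along the second so that the new poles cancel (Lemma \ref{cancel}). The second shear is regular along $x=0$, so only the first one moves the curve. It adds $\lambda_Q$ to $e$, together with terms that we already know how to remove (Proposition \ref{realize}).

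\section{The fibration as a modification along a curve}

From now on $k$ is any integral domain containing $\Q$. We fix $n\geq1$ and put $a=x^n$. In $B=k[x][y,z,u]$ define
\begin{equation}\label{pvw}
p=yu+z^2,\qquad v=az+yp,\qquad w=a^2u-2azp-yp^2.
\end{equation}
Then
\begin{equation}\label{cone}
yw+v^2=a^2p.
\end{equation}
Let $R=k[x,y]$ and $R_x=R[x^{-1}]$. Let $S=R_{(x)}$ be the localization at the prime ideal $(x)$, and let $K$ be the fraction field of $R$. Note that $y$ and $x-y$ are units of $S$. Once $x$ is inverted, \eqref{cone} and \eqref{pvw} can be solved successively for $p$, $z$ and $u$. Hence
\[
B[x^{-1}]=R_x[z,u]=R_x[v,w].
\]
We denote by $G$ the group of $R_x$-automorphisms of this ring with Jacobian determinant $1$. It acts on $K[v,w]$.

We will use the following standard fact twice.

\begin{lemma}\label{jac}
Let $\phi$ be a $T$-endomorphism of a polynomial ring over a domain $T$. If $\phi$ has Jacobian determinant $1$ and is invertible over the fraction field of $T$, then it is invertible over $T$.
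\end{lemma}

\begin{proof}
After a translation, $\phi$ fixes the origin. Its formal inverse has coefficients in $T$, and it coincides with the polynomial inverse over the fraction field.
\end{proof}

Put $s=v/y$ and $\omega=-ys^2$, and consider the rings
\[
A=k[y,s],\qquad C=k[y,ys,\omega]\subset A.
\]
The ring $C$ is spanned over $k$ by the monomials $y^is^j$ with $j\leq 2i$. Since $(ys)^2=-y\omega$, we have
\begin{equation}\label{split}
C=k[\omega]+ys\,k[\omega]+yC,\qquad ysC\subset ys\,k[\omega]+yC.
\end{equation}

\begin{definition}
For $e\in K[s]$ let
\[
\cB(e)=S\left[v,\ \frac{yw+v^2-e}{a^3}\right]\subset K[v,w].
\]
We write $e\sim e'$ if some element of $G$ maps $\cB(e)$ onto $\cB(e')$.
\end{definition}

The ring $\cB(e)$ depends only on $e$ modulo $a^3S[s]$. By \eqref{cone},
\begin{equation}\label{trivial}
\cB(a^2g)=S\left[v,\frac{p-g}{a}\right]\quad\text{for }g\in K[s],
\qquad
\cB(a^2s)=S[v,z]=S[z,u].
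\end{equation}

The next lemma computes the effect of an automorphism on these rings.

\begin{lemma}\label{curve}
Let $(t,d)$ be one of the pairs $(yw+v^2,a^3)$ and $(p,a)$. For $h\in S[s]$ let
\[
\gamma_h\colon S[v,t]\to (S/d)[s]
\]
be the $S$-homomorphism with $\gamma_h(v)=ys$ and $\gamma_h(t)=h$. Let $\beta$ be an $S$-automorphism of $S[v,t]$ such that $\gamma_h\beta(v)=ys'$ with $s'\equiv s \pmod x$. Let $\kappa$ be the $S$-automorphism $s\mapsto s'$ of $(S/d)[s]$, and let $h'\in S[s]$ represent $\kappa^{-1}\gamma_h\beta(t)$. Then $\beta$ maps $S[v,(t-h')/d]$ onto $S[v,(t-h)/d]$.
\end{lemma}

\begin{proof}
The map $\kappa$ is invertible because $\kappa-\mathrm{id}$ is nilpotent. The homomorphisms $\gamma_h\beta$ and $\kappa\gamma_{h'}$ agree on $v$ and $t$, so $\beta(\ker\gamma_{h'})=\ker\gamma_h$. Since $\ker\gamma_h=(d,t-h)$, the ring $S[v,(t-h)/d]$ is generated over $S[v,t]$ by $d^{-1}\ker\gamma_h$. The same holds for $h'$, and the lemma follows.
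\end{proof}

For the first pair we have $S[v,t]=S[v,w]$ and $\gamma_h(w)=\omega+h/y$.

\begin{definition}
For $Q$ in the ideal $(X,V)$ of $k[X,V,W]$ put
\[
\lambda_Q(W)=W\,\frac{\partial Q}{\partial X}(0,0,W)
+\frac{W^2}{4}\left(\frac{\partial Q}{\partial V}(0,0,W)\right)^2 .
\]
\end{definition}

\begin{proposition}\label{reduction}
Let $Q\in(X,V)$ and $f=y+aQ(a,v,w)$. There is an element
\[
e\in a^2\bigl(s+\lambda_Q(\omega)\bigr)+a^2ysC+ayC
\]
with the following property: if $e\sim a^2s$, then $f$ is a $k[x]$-variable of $B$.
\end{proposition}

\begin{proof}
Write $Q=Vq(W)+V^2Q_1(V,W)+XQ_2(X,V,W)$. As in Lewis's treatment of $b_2$ \cite{L1}, we complete a square. Let $\sigma$ be the $k[x^{\pm1}]$-automorphism of $B[x^{-1}]=k[x^{\pm1}][y,v,w]$ given by
\[
\sigma(y)=f,\qquad \sigma(v)=\tilde v:=v-\tfrac a2\,wq(w),\qquad \sigma(w)=w.
\]
It is triangular, with Jacobian determinant $1$, and we extend it to the fraction field. Let $\cO=B_{(x)}$. Since $f\equiv y\pmod x$, we have $\sigma(S)\subset\cO$. In particular $\tilde s=\sigma(s)=\tilde v/f$ and $\tilde\omega=\sigma(\omega)=-\tilde v^2/f$ lie in $\cO$.

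Put $\Phi=V^2WQ_1$. From \eqref{cone} we get
\begin{equation}\label{square}
fw+\tilde v^2=a\Phi(v,w)+a^2\Bigl(p+wQ_2(a,v,w)+\tfrac14w^2q(w)^2\Bigr).
\end{equation}
Modulo $a\cO$ we have $v\equiv\tilde v$ and $p\equiv v/y\equiv\tilde s$, and \eqref{square} gives $w\equiv\tilde\omega$. Substituting this into \eqref{square} and into the definition of $\tilde v$, we find
\[
w\equiv\tilde\omega-a\tilde\omega^2Q_1(\tilde v,\tilde\omega),\qquad
v\equiv\tilde v+\tfrac a2\,\tilde\omega q(\tilde\omega)\pmod{a^2\cO}.
\]
Both partial derivatives of $\Phi$ are divisible by $V$. Hence, for some $\Phi_1\in k[V,W]$,
\[
\Phi(v,w)\equiv\Phi(\tilde v,\tilde\omega)+a\tilde v\,\Phi_1(\tilde v,\tilde\omega)\pmod{a^2\cO}.
\]
Define
\[
e=a\Phi(ys,\omega)+a^2\Bigl(s+ys\,\Phi_1(ys,\omega)+\omega Q_2(0,ys,\omega)+\tfrac14\omega^2q(\omega)^2\Bigr).
\]
This element has the stated form, because $(ys)^2\in yC$. By \eqref{square} we have $\sigma(yw+v^2-e)\in a^3\cO$, so $\sigma(\cB(e))\subset\cO$.

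Suppose that $\theta\in G$ maps $\cB(a^2s)=S[z,u]$ onto $\cB(e)$. Then $\sigma\theta(z)$ and $\sigma\theta(u)$ lie in $B[x^{-1}]\cap\cO=B$, and $\sigma\theta(y)=f$. Thus $\sigma\theta$ restricts to a $k[x]$-endomorphism of $B$. It is an automorphism by Lemma \ref{jac}.
\end{proof}

\section{Triviality after a ramified base change}

Our goal in this section is the following theorem.

\begin{theorem}\label{main}
Let $k$ be a domain containing $\Q$, let $n\geq1$, and let $v,w$ be given by \eqref{pvw} with $a=x^n$. If $Q\in(X,V)\subset k[X,V,W]$ and $\deg\lambda_Q<2n$, then $y+x^nQ(x^n,v,w)$ is a $k[x]$-variable of $k[x][y,z,u]$.
\end{theorem}

For $n=1$ this includes the variables found by Lewis in \cite{L1}, which have $\lambda_Q=0$.

We need two approximation results. The first is due to van den Essen, Maubach and V\'en\'ereau \cite{EMV}.

\begin{theorem}\label{lift}
Let $T$ be a commutative $\Q$-algebra and $N\geq1$. Every automorphism with Jacobian determinant $1$ of a polynomial ring over $T[x]/(x^N)$ lifts to an automorphism with Jacobian determinant $1$ over $T[x]$.
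\end{theorem}

The second is a version of it for the ring $M=R[v,w,p]$. The idea of its proof, to write a Hamiltonian as a sum of powers of linear forms, comes from \cite{An, AL}. For $H\in M$ let $D_H$ be the derivation $a^2(H_v\partial_w-H_w\partial_v)$ of $R_x[v,w]$. Then
\begin{equation}\label{brackets}
D_v(w)=a^2,\qquad D_v(p)=y,\qquad D_w(p)=-2v.
\end{equation}
The subring generated by $S$ and $M$ is $S[v,p]$. In the coordinates $(v,p)$,
\begin{equation}\label{vp}
D_H=y(H_v\partial_p-H_p\partial_v).
\end{equation}

\begin{lemma}\label{shears}
For every $H\in k[y,v,w,p]$ and $j\geq1$ there is $\alpha\in G$ such that $\alpha(M)=M$, $\alpha(v)-v\in(y,a)M$, and
\[
\alpha(m)\equiv m+x^jD_H(m)\pmod{x^{j+1}M}\qquad\text{for all }m\in M.
\]
\end{lemma}

\begin{proof}
By \eqref{brackets}, every $D_H$ maps $M$ into $M$ and $v$ into $(y,a)M$.

Let $L$ be a $\Q$-linear combination of $v,w,p$. By \eqref{cone}, $L\in R_xw+R_x[v]$. So $D_L$ is triangular, and hence locally nilpotent. Since $D_L(L)=0$, the derivation $D_{cL^i}=icL^{i-1}D_L$ is locally nilpotent as well, for every $c\in k[y]$ and $i\geq 1$.

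Up to an element of $k[y]$, the polynomial $H$ is a finite sum of elements $H_\nu$ of the form $cL^i$. The composition of the automorphisms $\exp(x^jD_{H_\nu})$ has the required properties.
\end{proof}

We now remove terms from $e$, beginning with those divisible by $a^2x$.

\begin{lemma}\label{high}
If $c\in C$ and $g\in s+c+xA[x]$, then $a^2g\sim a^2(s+c)$.
\end{lemma}

\begin{proof}
Only the class of $g$ modulo $a$ matters. Suppose that
\[
g\equiv s+c+x^j\delta\pmod{x^{j+1}},\qquad \delta\in A,\quad 1\leq j<n.
\]
By induction it is enough to find $g'\in s+c+x^{j+1}A[x]$ with $a^2g\sim a^2g'$.

Since $c\in C$, the elements $y,ys,\omega,s+c$ generate $A$. So there is a polynomial $H(y,v,w,p)$ over $k$ with
\[
\partial_s\bigl(H(y,ys,\omega,s+c)\bigr)=-\delta.
\]
Let $\alpha$ be given by Lemma \ref{shears}. We apply Lemma \ref{curve} to $\alpha$, with $(t,d)=(p,a)$ and $\gamma=\gamma_g$.

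We have $\gamma(w)=\omega$, so $\gamma(M)$ lies in the subring $A[x]/(a)$ of $(S/a)[s]$. As $\alpha(v)-v\in(y,a)M$, the element $s'=\gamma\alpha(v)/y$ lies in this subring too. By \eqref{vp},
\[
s'\equiv s-x^j\gamma(H_p),\qquad \gamma\alpha(p)\equiv g+x^jy\,\gamma(H_v)\pmod{x^{j+1}},
\]
where the derivatives are taken in $S[v,p]$. Therefore $\kappa$ restricts to an automorphism of $A[x]/(a)$, and $\kappa^{-1}\gamma\alpha(p)$ has a representative $g'\in A[x]$. Modulo $x^{j+1}$,
\[
g'\equiv g+x^j\bigl(y\,\gamma(H_v)+\gamma(H_p)\,\partial_sg\bigr)
=g+x^j\partial_s\gamma(H)\equiv s+c .
\]
Lemma \ref{curve} and \eqref{trivial} give $a^2g\sim a^2g'$.
\end{proof}

For $j\geq1$ put
\[
E_j=x^jyC[x]+a^2xA[x].
\]

\begin{lemma}\label{low}
If $c\in C$ and $e\in a^2(s+c)+E_1$, then $e\sim a^2(s+c)$.
\end{lemma}

\begin{proof}
We have $E_{2n+1}=a^2xA[x]$. By Lemma \ref{high} and induction, it is enough to show that every $e\in a^2(s+c)+E_j$ is equivalent to an element of $a^2(s+c)+E_{j+1}$. Write
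\[
e\in a^2(s+c)+x^j\varepsilon+E_{j+1},\qquad \varepsilon\in yC.
\]
For $F\in R[v,w]$ let $\bar F\in C$ be the result of the substitution $x=0$, $v=ys$, $w=\omega$. Looking at monomials we see that $yC=\partial_s(ysC)$. So there is $H\in v\,k[y,v,w]$ with $\partial_s\bar H=-\varepsilon$.

The derivation $\xi=H_v\partial_w-H_w\partial_v$ has divergence zero and preserves the ideal $(v)$. Thus $\exp(x^j\xi)$ is an automorphism of $(R/a^3)[v,w]$ with Jacobian determinant $1$ that preserves $(v)$. By Theorem \ref{lift} it lifts to an automorphism $\beta$ of $R[v,w]$ that belongs to $G$. Modulo $a^3$ we can write
\begin{gather*}
\beta(v)\equiv v(1+x^jF_1),\qquad \beta(w)\equiv w+x^jF_2,\\
\beta(yw+v^2)\equiv yw+v^2+x^j(yF_2+v^2F_3),
\end{gather*}
with $F_1,F_2,F_3\in R[v,w]$. We may choose these so that $yF_2+v^2F_3$ is congruent modulo $x$ to $\xi(yw+v^2)=yH_v-2vH_w$. Then
\begin{equation}\label{first}
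y\bar F_2-y\omega\bar F_3=\partial_s\bar H=-\varepsilon.
\end{equation}

We apply Lemma \ref{curve} with $(t,d)=(yw+v^2,a^3)$ and $\gamma=\gamma_e$. All the following computations take place in $(S/a^3)[s]$. We have
\[
\gamma(w)=\omega+e/y\in\omega+xC[x]+a^2y^{-1}A[x].
\]
Since $a^4=0$, Taylor's formula gives $\gamma(F)\in\bar F+xC[x]+a^2y^{-1}A[x]$ for every $F\in R[v,w]$. Together with \eqref{first} this yields
\begin{align}
\gamma\beta(yw+v^2)&\in a^2(s+c)+E_{j+1},\label{newe}\\
s'=\gamma\beta(v)/y&\in s+xsC[x]+a^2y^{-1}A[x].\label{news}
\end{align}

A substitution $s\mapsto s(1+xc_1)$ with $c_1\in C[x]$ maps $C[x]$ into itself. Hence, by \eqref{news} and Taylor's formula, the automorphism $\kappa\colon s\mapsto s'$ satisfies
\[
\kappa(C[x])\subset C[x]+a^2y^{-1}A[x],\qquad
(\kappa-\mathrm{id})(A[x])\subset xA[x]+a^2y^{-1}A[x].
\]
It follows that $\kappa-\mathrm{id}$ maps both $a^2(s+c)$ and $E_{j+1}$ into $E_{j+1}$. The finite sum $\kappa^{-1}=\sum_i(\mathrm{id}-\kappa)^i$ therefore preserves $a^2(s+c)+E_{j+1}$. Now \eqref{newe} and Lemma \ref{curve} finish the proof.
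\end{proof}

\begin{proposition}\label{normalform}
Let $\lambda\in k[W]$. Every element of
\[
a^2(s+\lambda(\omega))+a^2ysC+E_1
\]
is equivalent to $a^2(s+\lambda(\omega))$.
\end{proposition}

\begin{proof}
We have $a^2yC\subset E_1$. By \eqref{split} and Lemma \ref{low}, it suffices to treat
\[
e=a^2\bigl(s+\lambda(\omega)+ys\,b(\omega)\bigr),\qquad b\in k[W].
\]
Let $\beta\in G$ fix $w$ and send $v$ to $v-\frac12a^2b(w)$. Modulo $a^3$,
\[
\gamma_e\beta(yw+v^2)=e-a^2ys\,b(\omega)=a^2(s+\lambda(\omega)).
\]
Here $s'\equiv s\pmod{a^2}$, so $\kappa$ fixes this element. Apply Lemma \ref{curve}.
\end{proof}

The next step is the one that uses ramification. Assume $n\geq2$, and put
\[
\ell=x-y,\qquad r=\frac{\ell^n-a}{y}\in R,\qquad p'=p-rz=yu+z^2-rz .
\]
Then
\begin{equation}\label{tangent}
v=az+yp=\ell^nz+yp'.
\end{equation}
So $v$ and $yp'$ agree modulo $\ell^n$. We use this to cancel the poles of two shears. As in the construction of variables of length two \cite{EV}, the second shear is found by inverting a polynomial modulo a nilpotent element.

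\begin{lemma}\label{cancel}
Let $\psi\in R_x[v]$. Suppose that there is $\delta\in R[s]$ with
\[
y\psi(ys)\equiv\delta(s)\pmod{\ell^{n-1}R_x[s]}.
\]
Then $a^2s\sim a^2s-a^3\ell^{1-n}y\psi(ys)$.
\end{lemma}

\begin{proof}
The substitution $s\mapsto s+\ell\delta(s)$ is an automorphism of $(R/\ell^{n-1})[s]$. Hence there is $q\in R[s]$ with
\begin{equation}\label{inverse}
q(s+\ell\delta(s))\equiv\delta(s)\pmod{\ell^{n-1}}.
\end{equation}
The derivation $D=y\partial_z-(2z-r)\partial_u$ of $R[z,u]$ is triangular and kills $p'$. We define two automorphisms of $R_x[\ell^{-1}][v,w]=R_x[\ell^{-1}][z,u]$, both with Jacobian determinant $1$:
\[
\alpha_1\colon\ v\mapsto v,\quad w\mapsto w+a^3\ell^{1-n}\psi(v),
\qquad\quad
\alpha_2=\exp\bigl(\ell^{1-n}q(p')D\bigr).
\]
From \eqref{cone} and \eqref{tangent} we obtain
\begin{align*}
\alpha_1(z)&=z-\ell^{1-n}y^2\psi(v), & \alpha_1(p')&=p'+\ell y\psi(v),\\
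\alpha_2(z)&=z+\ell^{1-n}y\,q(p'), & \alpha_2(p')&=p'.
\end{align*}
So the ring automorphism $\theta=\alpha_1\circ\alpha_2$ satisfies
\[
\theta(p')=p'+\ell y\psi(v),\qquad
\theta(z)=z+\ell^{1-n}y\,\Bigl(q\bigl(p'+\ell y\psi(v)\bigr)-y\psi(v)\Bigr).
\]
By \eqref{tangent} we have $y\psi(v)\equiv y\psi(yp')\equiv\delta(p')$ modulo $\ell^{n-1}R_x[z,u]$. Then \eqref{inverse} shows that $\theta(z)\in R_x[z,u]$. Consequently
\[
y\,\theta(u)=\theta(p')-\theta(z)^2+r\,\theta(z)\in R_x[z,u].
\]
We also have $\ell^N\theta(u)\in R_x[z,u]$ for large $N$. Since $y$ and $\ell^N$ generate the unit ideal of $R_x$, we get $\theta(u)\in R_x[z,u]$. By Lemma \ref{jac}, $\theta\in G$.

Finally, $\alpha_2$ and its inverse are defined over $R[\ell^{-1}]\subset S$, so $\alpha_2$ preserves $S[z,u]=\cB(a^2s)$. Therefore
\[
\theta\bigl(\cB(a^2s)\bigr)=\alpha_1\bigl(\cB(a^2s)\bigr)=\cB\bigl(a^2s-a^3\ell^{1-n}y\psi(ys)\bigr).\qedhere
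\]
\end{proof}

\begin{proposition}\label{realize}
Let $n\geq2$, and let $\lambda\in Wk[W]$ have degree less than $2n$. Then $a^2s\sim a^2(s+\lambda(\omega))$.
\end{proposition}

\begin{proof}
The expansion of $\ell^{1-n}$ in powers of $y$ is
\[
\ell^{1-n}=\sum_{i\geq0}c_i\,x^{1-n-i}y^i,\qquad c_i=\binom{n-2+i}{i}.
\]
In particular $c_1=n-1\neq0$. For $1\leq m\leq 2n-1$ the element
\[
\psi_m=y^{-m-2}\Bigl(1-\ell^{n-1}\sum_{i=0}^{m+1}c_i\,x^{1-n-i}y^i\Bigr)
\]
therefore lies in $R_x$. Since $y^{m+2}\psi_m\equiv1\pmod{\ell^{n-1}}$, we have
\begin{equation}\label{hyp}
y\psi_m\cdot(ys)^{2m}\equiv y^{m-1}s^{2m}\pmod{\ell^{n-1}R_x[s]},
\end{equation}
and the right side lies in $R[s]$. As $\ell$ is a unit of $S$ and $ax^{1-n}=x$, we also have
\begin{equation}\label{expansion}
-a^3\ell^{1-n}y\psi_m\cdot(ys)^{2m}\equiv
a^2\sum_{i=0}^{m+1}c_i\,x^{1-i}y^{i-1}(-\omega)^m\pmod{a^3S[s]}.
\end{equation}
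Consider the terms on the right side of \eqref{expansion}.
\begin{itemize}
\item The term $i=0$ is $a^2xy^{m-1}s^{2m}$, which lies in $a^2xA$.
\item The term $i=1$ is $(n-1)a^2(-\omega)^m$.
\item A term with $i\geq2$ lies in $x^{2n+1-i}yC$. This is contained in $xyC[x]$, because $i\leq m+1\leq 2n$.
\end{itemize}
So the right side lies in $(n-1)a^2(-\omega)^m+E_1$.

Write $\lambda=\sum_m\lambda_mW^m$ and put
\[
\psi(v)=\frac1{n-1}\sum_{m=1}^{2n-1}(-1)^m\lambda_m\psi_m\,v^{2m}.
\]
By \eqref{hyp}, Lemma \ref{cancel} applies to $\psi$. It shows that $a^2s$ is equivalent to an element of $a^2(s+\lambda(\omega))+E_1$. We conclude by Lemma \ref{low}.
\end{proof}

\begin{remark}
For $n=2$ and $\lambda=W^2$ the construction is easy to follow by hand. Here $p'=p+(2x-y)z$, $\psi=v^4/x^4$ and $q=ys^4$. The first shear is $w\mapsto w+x^2v^4/(x-y)$. Modulo $x^6$ it changes $x^4s$ into
\[
x^4(s+\omega^2)+x^2y^2\omega^2+x^3y\omega^2+x^5ys^4,
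\]
and the last three terms lie in $E_1$.
\end{remark}

\subsection*{Conclusion of the proof of Theorem \ref{main}}

Let $e$ be the element given by Proposition \ref{reduction}. Since $ayC\subset E_1$, Proposition \ref{normalform} gives
\[
e\sim a^2(s+\lambda_Q(\omega)).
\]
The polynomial $\lambda_Q$ has no constant term. If $n\geq2$, then $e\sim a^2s$ by Proposition \ref{realize}, and the theorem follows from Proposition \ref{reduction}.

If $n=1$, then $\lambda_Q=cW$ for some $c\in k$. Replacing $Q$ by $Q-cX$ subtracts $cx^2$ from our polynomial, which does not affect the statement. It also makes $\lambda_Q=0$, so again $e\sim a^2s$. \qed

\begin{corollary}\label{flat}
Let $k$ be a field of characteristic zero and $n\geq2$. Then $y+x^n(x^nz+y(yu+z^2))$ is a $k[x]$-variable. Equivalently, the pullback of the V\'en\'ereau fibration along the finite flat morphism $\A^2\to\A^2$, $(x,t)\mapsto(x^n,t)$, is a trivial $\A^2$-bundle.
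\end{corollary}

\begin{proof}
Take $Q=V$. Then $\lambda_Q=W^2/4$ has degree $2<2n$.
\end{proof}

Bhatwadekar and Dutta stated their example over a discrete valuation ring, with a uniformizer in the role of $x$. It becomes a variable over every ramified extension of that ring, by the following statement.

\begin{corollary}
Let $T$ be a discrete valuation ring containing $\Q$, with uniformizer $\pi$. Let $b\in\pi^2T$ and $\epsilon\in\{0,1\}$. Then
\[
y+b\bigl(bz+y(yu+z^2+\epsilon z)\bigr)
\]
is a $T$-variable of $T[y,z,u]$.
\end{corollary}

\begin{proof}
We may assume $b=\mu\pi^n$ with $\mu$ a unit and $n\geq2$. Put $\rho=1-\epsilon b/4$, which is also a unit. The substitution $(y,z,u)\mapsto(\mu y,\,z-\epsilon/2,\,u/\mu)$ turns the polynomial into
\[
\mu\rho\Bigl(y+\mu\rho^{-1}\pi^n\bigl(\pi^nz+y(yu+z^2)\bigr)\Bigr)-\frac{\epsilon b^2}{2}.
\]
Apply Theorem \ref{main} with $k=T$ and $Q=\mu\rho^{-1}V$, and then set $x=\pi$.
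\end{proof}

\begin{remark}
What is left of V\'en\'ereau's question is a problem of descent. By Corollary \ref{flat} there are $g,h$ with
\[
k[x][y,z,u]=k[x][\,b_1(x^2,y,z,u),\,g,\,h\,].
\]
The polynomial $b_1$ is a $k[x]$-variable if and only if $g$ and $h$ can be chosen invariant under $x\mapsto-x$. Our construction is not invariant, since it uses the line $x=y$ and not the line $x=-y$.
\end{remark}

\end{document}
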